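\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cpb}[2]{\{\!|#1,#2|\!\}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
\textbf{\Large Existence of the classical $r$-matrix in covariant Hamiltonian field theory}\\[3ex]
Claude. Autonomous unpublished manuscript
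\end{center}

\vspace{0.5cm}

\centerline{\bf Abstract}
We prove that the classical $r$-matrix structure of the covariant Poisson bracket of a Lax form, found by Caudrelier and Stoppato in three models, is a general property of Lagrangian field theories in $1+1$ dimensions. No $r$-matrix is assumed. We take any Lagrangian with a local Hamiltonian formulation, and any Lax form with values in a simple Lie algebra which is meromorphic on a compact Riemann surface. If the Lax form is irreducible and non-chiral, and its spectral parameter is not removable, then its covariant bracket is governed by a unique $r$-matrix, which satisfies a Yang-Baxter equation. None of these three conditions can be dropped. For ultralocal theories the $r$-matrix is automatically field independent and skew-symmetric, and the formula of Caudrelier and Stoppato holds unchanged. Non-ultralocal theories, such as the principal chiral model, are included by allowing a covariantly exact term in the definition of a Hamiltonian form. As a consequence, the traces of the monodromy of any such Lax form are in involution.

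\section{Introduction}

A field theory in $1+1$ dimensions is usually shown to be integrable in two steps. One first finds a Lax form $W(\lambda)=U(\lambda)\,dx+V(\lambda)\,dt$ which is flat on solutions, and this gives conserved quantities. One then computes the equal-time Poisson bracket of $U$ with itself and looks for a classical $r$-matrix which puts it in the form of Sklyanin \cite{Skly,STS,FT} or, for a non-ultralocal theory, in that of Maillet \cite{Maillet}. This shows that the conserved quantities commute. The second step is normally treated as independent of the first. In mechanics, the theorem of Babelon and Viallet \cite{BV} provides an $r$-matrix, but only when the eigenvalues of the Lax matrix are already known to be in involution.

Covariant Hamiltonian field theory replaces the equal-time bracket by a bracket of differential forms, built from a multisymplectic form \cite{K,Dickey}. Following the observation that $U$ and $V$ obey the same $r$-matrix algebra for two different Poisson brackets \cite{ACDK,AC}, Caudrelier and Stoppato \cite{CS1} showed that $W$ is a Hamiltonian form and satisfies
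\begin{equation}\label{CS}
\cpb{W_1(\lambda)}{W_2(\mu)}=[r_{12}(\lambda,\mu),W_1(\lambda)+W_2(\mu)]
\end{equation}
for the sine-Gordon, nonlinear Schr\"odinger (NLS) and modified Korteweg-de Vries (mKdV) equations. Their proof is a calculation in each model. They asked for a general theory, for an extension to hierarchies and for an extension to the non-ultralocal case.

Formula \eqref{CS} has since been proved for the $\mathfrak{sl}_2$ AKNS hierarchy \cite{CS3}, using the multi-time bracket of \cite{CS2}, and for the $\mathfrak{gl}_N$ Zakharov-Mikhailov models with simple poles \cite{CSV1}. Both families are ultralocal and have the rational $r$-matrix. In \cite{CSV1} the non-ultralocal case is reported as open, with the principal chiral model as the main example. In \cite{CSV2}, Lagrangians for many ultralocal hierarchies are constructed from a given skew-symmetric $r$-matrix. In all these works the model has a prescribed form and its $r$-matrix is known explicitly.

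Here we start from a Lagrangian and a Lax form, with no prescribed form for either, and prove that the $r$-matrix exists. This is Theorem \ref{main}. It holds for every simple Lie algebra, for a spectral parameter on a curve of any genus, and for poles of any order. It requires three non-degeneracy conditions on $W$, which can usually be checked by inspection, and counterexamples show that each is needed. In the ultralocal case it gives exactly \eqref{CS}. In general $W$ is Hamiltonian up to a covariantly exact term, and this term determines the symmetric part of $r$. To our knowledge, existence of the $r$-matrix in this generality is new even for the equal-time bracket.

The proof starts from the remark that the left-hand side of \eqref{CS} is closed for the flat connection $W_1(\lambda)+W_2(\mu)$, while the right-hand side is exact. We show that every closed form is exact. The cohomology in question is the horizontal cohomology with coefficients in a zero curvature representation \cite{M1,M2,Verb}. Our main tool is the characteristic element of Marvan \cite{M1} and Sakovich \cite{Sak}, which is a local version of the familiar squared eigenfunctions. We also adapt the classical formal reduction of linear systems with a large parameter \cite{Tur,Wasow}.

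Section \ref{gen} sets up the formalism and establishes the Hamiltonian property of the Lax form. Section \ref{result} states the main result and deduces it from a vanishing theorem, which is proved in Section \ref{proof}. Section \ref{examples} contains examples and counterexamples.

\section{Generalities}\label{gen}

\subsection{Cauchy data and the multisymplectic form}

Let $\Lambda=\cL\,dx\wedge dt$ be an analytic Lagrangian form of finite order in some fields $\phi_k$, with no explicit dependence on $x,t$. Real theories are complexified. As in \cite{Dickey,CS1}, the multisymplectic form $\Omega$ is defined in the variational bicomplex by
\begin{equation}\label{variation}
\delta\Lambda=\sum_k\frac{\delta\cL}{\delta\phi_k}\,\delta\phi_k\wedge dx\wedge dt-d\Omega^{(1)},\qquad
\Omega=\delta\Omega^{(1)}=\omega_x\wedge dx+\omega_t\wedge dt .
\end{equation}
We assume throughout that the theory has a local Hamiltonian formulation, in the following sense. Repeated indices are summed.
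\begin{enumerate}
\item[(A1)] The Euler-Lagrange equations are equivalent to an evolution system $u^a_t=F^a(u,u_x,\dots)$ for finitely many Cauchy data $u^1,\dots,u^N$. Thus the jets $u^a_k=\partial_x^ku^a$ are free coordinates on shell.
\item[(A2)] Up to a total $x$-derivative, $\omega_x=\frac12(J_{ab}\,\delta u^b)\wedge\delta u^a$, where $J$ is a skew-adjoint matrix differential operator in $x$ whose inverse is again a differential operator.
\end{enumerate}
The operator $J^{-1}$ defines the equal-time Poisson bracket $\{~,~\}_S$. We call the theory \emph{canonical} if $\omega_x=\frac12\omega_{ab}(u)\,\delta u^a\wedge\delta u^b$ with $(\omega_{ab})$ invertible. This is the case for $\cL=\alpha_a(u)u^a_t-H(u,u_x,\dots)$ when $\delta(\alpha_a\delta u^a)$ is symplectic, and for every regular first order Lagrangian.

We work on shell. In the examples of \cite{CS1}, $\Omega$ and $W$ involve only the $u^a_k$, so this makes no difference there. Let $\cA$ be the algebra of holomorphic functions of finitely many $u^a_k$, on a fixed connected domain on which $F$, $\Omega$ and $J^{-1}$ are defined. The total derivatives
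\[
D_x=\sum_{k}u^a_{k+1}\frac{\partial}{\partial u^a_k},\qquad
D_t=\sum_{k}(D_x^kF^a)\frac{\partial}{\partial u^a_k}
\]
commute with each other and with $\delta$. Applying $\delta$ to \eqref{variation} gives $d\Omega=0$ on shell, that is,
\begin{equation}\label{closed}
D_t\omega_x=D_x\omega_t .
\end{equation}

Let $K$ be the algebraic closure of the fraction field of $\cA$. All our derivations extend uniquely to $K$, and each element of $K$ depends on finitely many jets. The spectral parameter ranges over a compact connected Riemann surface $\Sigma$, with function field $\C(\Sigma)$. We write $K_\lambda$ for the fraction field of $K\otimes\C(\Sigma)$, and $K_{\lambda\mu}$, $K_{\lambda\mu\nu}$ for its analogues with two and three independent spectral parameters. Any finite set of elements of these fields can be evaluated at a general complex value of a spectral parameter, and evaluation commutes with the derivations.

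We denote by $\cD=K[D_x,D_t]$ the ring of linear differential operators with coefficients in $K$.

\begin{lemma}\label{elim}
Consider a linear system $D_tm_a=R_{ab}m_b$, $a=1,\dots,N$, with $R_{ab}\in K[D_x]$. For each $a$ there is a nonzero $P\in\cD$ such that $Pm_a=0$ for every solution in every $\cD$-module.
\end{lemma}
\begin{proof}
The $\cD$-module with these generators and relations has $N$ generators over the Ore domain $K[D_x]$. Hence $m_a,D_tm_a,\dots,D_t^Nm_a$ are linearly dependent over $K[D_x]$.
\end{proof}

\subsection{Lax forms and their characteristic}

Let $\g$ be a complex simple Lie algebra, with Killing form $\langle~,~\rangle$ and dual bases $I_\alpha$, $I^\alpha$. A \emph{Lax form} is a form $W=U\,dx+V\,dt$, with $U,V\in\g\otimes\cA\otimes\C(\Sigma)$, such that $D_tU-D_xV+[U,V]=0$. Equivalently, the operators
\[
\nabla_x=D_x-\ad U,\qquad \nabla_t=D_t-\ad V
\]
commute. We write $\nabla f=\nabla_xf\wedge dx+\nabla_tf\wedge dt$ for a $\g$-valued function or vertical form $f$. For $v=aD_x+bD_t$ we put $\nabla_v=a\nabla_x+b\nabla_t$. Operators in $\cD$ act on $\g$-valued objects through $\nabla$. The variation of the zero curvature equation is
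\begin{equation}\label{lin}
\nabla_t\,\delta U=\nabla_x\,\delta V .
\end{equation}
A \emph{gauge transformation} is an automorphism of $\g$ with coefficients in the algebraic closure of $K_\lambda$. It acts on $\nabla$ by conjugation.

Integration by parts writes any $\g$-valued vertical one-form as $\beta_a\,\delta u^a+\nabla_x\tau$. If $\tau\neq0$ and $\delta u^a_k$ is a highest variation in $\tau$, then $\nabla_x\tau$ contains $\delta u^a_{k+1}$. Hence $\beta$ and $\tau$ are unique, and $\nabla_x$ is injective on vertical one-forms. For $\delta U$ the coefficients $\beta_a$ are
\[
\chi_a=\sum_{k\ge0}(-\nabla_x)^k\frac{\partial U}{\partial u^a_k}.
\]
They form the \emph{characteristic} of $W$. This definition and the next lemma apply to a flat connection with values in any finite-dimensional Lie algebra, provided its coefficients depend on finitely many jets. Parts (a) and (c) are due to \cite{M1,Sak}.

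\begin{lemma}\label{char}
\begin{enumerate}
\item[(a)] In any representation, a change of basis depending on finitely many jets transforms $\nabla_x^k\chi_a$ by conjugation.
\item[(b)] In any representation, a subspace stable under $\nabla_x$ is stable under all the $\nabla_x^k\chi_a$.
\item[(c)] For each $a$ there is a nonzero $P\in\cD$, depending only on $F$, such that $P\chi_a=0$ for every flat connection.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\tilde U=gUg^{-1}+(D_xg)g^{-1}$, then $\delta\tilde U=g\big(\delta U+\nabla_x(g^{-1}\delta g)\big)g^{-1}$. This gives (a). In a basis adapted to a stable subspace, $U$ is block triangular, and hence so is $\nabla_x^k\chi_a$. This gives (b). By \eqref{lin}, $\nabla_t(\chi_a\delta u^a)$ lies in the image of $\nabla_x$, which means that
\[
\nabla_t\chi_a+\sum_k(-\nabla_x)^k\Big(\frac{\partial F^b}{\partial u^a_k}\,\chi_b\Big)=0 .
\]
Now (c) follows from Lemma \ref{elim}.
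\end{proof}

\subsection{The Hamiltonian property and the covariant Poisson bracket}

In \cite{CS1}, $W$ is called Hamiltonian if $\delta W=X\ip\Omega$ for a $\g$-valued vertical vector field $X$. In a canonical theory this is impossible as soon as $U$ depends on derivatives of the Cauchy data, because $X\ip\omega_x$ contains only the $\delta u^a$. The next proposition gives a version which always holds.

For a $\g$-valued vertical vector field we set $\nabla_xX=D_x\circ X-X\circ D_x-(\ad U)X$, and similarly for $\nabla_tX$. For a scalar vertical form $\beta$ and $i=x,t$ we then have
\[
\nabla_i(X\ip\beta)=(\nabla_iX)\ip\beta+X\ip D_i\beta .
\]
The condition $\nabla_xX=0$ means that $Xu^a_k=\nabla_x^k(Xu^a)$. We call the pair $(\Lambda,W)$ \emph{ultralocal} if the theory is canonical and $U$ depends only on $u$ and $\lambda$. No condition is placed on $V$.

\begin{proposition}\label{ham}
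For every Lax form there are a unique $\g$-valued vertical vector field $X(\lambda)$ and a unique $\g$-valued vertical one-form $\tau(\lambda)$ such that
\begin{equation}\label{hameq}
\delta W=X\ip\Omega+\nabla\tau,\qquad \nabla_xX=\nabla_tX=0 .
\end{equation}
In the ultralocal case $\tau=0$, so $W$ is Hamiltonian in the sense of \cite{CS1}.
\end{proposition}
\begin{proof}
If $\nabla_xX=0$, then (A2) gives $X\ip\omega_x=J_{ab}(Xu^b)\,\delta u^a$ modulo the image of $\nabla_x$. The equation $\delta U=X\ip\omega_x+\nabla_x\tau$ is therefore solvable exactly when $Xu=J^{-1}\chi$, and it then determines $\tau$. Apply $\nabla_t$ to this equation and put $Z=\nabla_tX$. By \eqref{closed} and \eqref{lin},
\[
Z\ip\omega_x=\nabla_x\big(\delta V-X\ip\omega_t-\nabla_t\tau\big).
\]
Since $\nabla_xZ=0$, we get $J(Zu)=0$, and so $Z=0$. Injectivity of $\nabla_x$ now gives the $dt$ component of \eqref{hameq}. In the ultralocal case both $\delta U$ and $X\ip\omega_x$ equal $\chi_a\delta u^a$, so $\tau=0$.
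\end{proof}

We use the auxiliary space notation, with the spaces $1,2,3$ carrying the parameters $\lambda,\mu,\nu$. In particular $r_{21}$ is obtained from $r_{12}$ by exchanging both the tensor factors and the parameters. On a tensor product $\nabla$ denotes the sum of the connections. For example,
\[
\nabla r_{12}=dr_{12}+[r_{12},W_1(\lambda)+W_2(\mu)] .
\]

\begin{definition}\label{bracket}
With $X=X^\alpha I_\alpha$ as in Proposition \ref{ham}, the covariant Poisson bracket of the Lax form is
\[
\cpb{W_1(\lambda)}{W_2(\mu)}=-X_1W_2=-\big(X^\alpha(\lambda)\ip\delta W^\beta(\mu)\big)\,I_\alpha\otimes I_\beta .
\]
\end{definition}
When $\tau=0$ this is the bracket of \cite{K,CS1}, with the sign convention of \cite{CS1}.

\section{The main result: existence of the covariant $r$-matrix structure}\label{result}

We first describe the degenerate Lax forms that have to be excluded.

\begin{definition}
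A Lax form is \emph{irreducible} if the elements $\nabla_x^k\chi_a$ generate the Lie algebra $\g\otimes K_\lambda$. Its spectral parameter is \emph{removable} if a gauge transformation makes $U$ independent of $\lambda$. It is \emph{chiral} if a gauge transformation makes $aU+bV$ vanish for some nonzero $(a,b)\in K^2$. We call it \emph{non-degenerate} if it is irreducible and not chiral, and its spectral parameter is not removable.
\end{definition}
By Lemma \ref{char}(b), irreducibility says that $\chi\neq0$ and that $\nabla_x$ preserves no nonzero proper subspace of $\g\otimes K_\lambda$. Simple tests for the other two conditions are given in Proposition \ref{tests}.

\begin{theorem}\label{main}
Let $\Lambda$ satisfy {\rm (A1)} and {\rm (A2)}, and let $W$ be a non-degenerate Lax form with values in a simple Lie algebra $\g$.
\begin{enumerate}
\item[(a)] There is a unique $\g\otimes\g$-valued function $r_{12}(\lambda,\mu)$, rational on $\Sigma\times\Sigma$ and meromorphic in finitely many jets, such that
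\begin{equation}\label{cov}
\cpb{W_1(\lambda)}{W_2(\mu)}=dr_{12}(\lambda,\mu)+[r_{12}(\lambda,\mu),W_1(\lambda)+W_2(\mu)] .
\end{equation}
\item[(b)] It satisfies
\begin{gather}
r_{12}+r_{21}=-X_1\ip\tau_2-X_2\ip\tau_1,\label{sym}\\
[r_{12},r_{23}]+[r_{13},r_{23}]-[r_{21},r_{13}]+X_1r_{23}-X_2r_{13}=0.\label{ybe}
\end{gather}
\item[(c)] In the ultralocal case $W$ is Hamiltonian, $r$ does not depend on the fields, and \eqref{CS} holds. Moreover $r_{21}=-r_{12}$ and
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .
\]
\end{enumerate}
\end{theorem}

We deduce this from the following theorem, which does not involve the Lagrangian. Put $E_{12}=\g\otimes\g\otimes K_{\lambda\mu}$ and $E_{123}=\g\otimes\g\otimes\g\otimes K_{\lambda\mu\nu}$.

\begin{theorem}\label{vanishing}
Let $W$ be a non-degenerate Lax form of an evolution system.
\begin{enumerate}
\item[(a)] The operator $\nabla_x$ is injective on $E_{12}$ and on $E_{123}$.
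\item[(b)] Every nonzero $P\in\cD$ is injective on $E_{12}$.
\item[(c)] If $Y=Y_x\,dx+Y_t\,dt$ has coefficients in $E_{12}$ and $\nabla_xY_t=\nabla_tY_x$, then $Y=\nabla\rho$ for some $\rho\in E_{12}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Contract \eqref{lin}, written in the space $2$, with $X_1$. Since $\nabla X=0$, we get $\nabla_t(X_1U_2)=\nabla_x(X_1V_2)$. Theorem \ref{vanishing} gives a unique $r\in E_{12}$ with $X_1W_2=-\nabla r_{12}$, which is \eqref{cov}. By uniqueness, $r$ is fixed by the Galois group of $K$ over the fraction field of $\cA$. It is therefore meromorphic in the jets.

(b) By \eqref{hameq}, $X_1W_2+X_2W_1=\nabla(X_1\ip\tau_2+X_2\ip\tau_1)$, since the two terms containing $\Omega$ cancel. Theorem \ref{vanishing}(a) gives \eqref{sym}. Next, $\nabla X=0$ implies
\[
\nabla(X_1X_2-X_2X_1)=[X_1W_2,X_2]-[X_2W_1,X_1],
\]
where the square brackets are Lie brackets in $\g$ and involve no differentiation. Hence the vector field
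\[
Z=X_1X_2-X_2X_1+[r_{12},X_2]-[r_{21},X_1]
\]
satisfies $\nabla Z=0$. The elements $Zu^a\in E_{12}$ thus solve
\[
\nabla_t(Zu^a)=\sum_k\frac{\partial F^a}{\partial u^b_k}\,\nabla_x^k(Zu^b).
\]
By Lemma \ref{elim} and Theorem \ref{vanishing}(b) they vanish, so $Z=0$. Now apply $Z$ to $W_3$. We have
\[
X_1X_2W_3=-X_1(\nabla r_{23})=-\nabla(X_1r_{23})-[\nabla r_{12}+\nabla r_{13},r_{23}],
\]
and the same formula with $1$ and $2$ exchanged. The last two terms of $Z$ contribute $-[r_{12},\nabla r_{23}]+[r_{21},\nabla r_{13}]$. Altogether, $-ZW_3$ is $\nabla$ of the left-hand side of \eqref{ybe}. Theorem \ref{vanishing}(a) gives \eqref{ybe}.

(c) Here $U$ and $X_1U_2$ involve no derivatives of $u$. Suppose that $r$ depends on $u^a_k$, with $k\geq0$ maximal. Differentiating $\nabla_xr=-X_1U_2$ with respect to $u^a_{k+1}$ gives $\partial r/\partial u^a_k=0$, a contradiction. So $r$ is field independent. The remaining claims follow from (a), (b) and $\tau=0$.
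\end{proof}

We now draw the consequences for the equal-time bracket. For $\g$-valued test functions $\alpha,\beta$, let $U_\lambda[\alpha]=\int\langle\alpha,U(\lambda)\rangle\,dx$. Below, $\nabla_x\alpha$ is taken at $\lambda$ and $\nabla_x\beta$ at $\mu$.

\begin{corollary}\label{equal}
Under the hypotheses of Theorem \ref{main}, and for periodic fields, the traces of the monodromy matrices of $U(\lambda)$ and $U(\mu)$ Poisson commute. If $\{U_1(x,\lambda),U_2(y,\mu)\}_S$ contains no derivative of $\delta(x-y)$ beyond the first, then it has Maillet's form
\begin{equation}\label{maillet}
\{U_\lambda[\alpha],U_\mu[\beta]\}_S=\int\big(\langle\alpha\otimes\nabla_x\beta,r_{12}\rangle-\langle\nabla_x\alpha\otimes\beta,r_{21}\rangle\big)\,dx .
\end{equation}
\end{corollary}
\begin{proof}
Since $Xu=J^{-1}\chi$, the Hamiltonian vector field of $U_\lambda[\alpha]$ is $\langle\alpha,X\rangle$ plus terms linear in the $\nabla_x^j\alpha$ with $j\ge1$. Hence
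\[
\{U_\lambda[\alpha],U_\mu[\beta]\}_S=\int\sum_{j\ge0}\langle\nabla_x^j\alpha\otimes\beta,B_j\rangle\,dx,\qquad B_0=X_1U_2=-\nabla_xr .
\]
At a given configuration, the variation of a trace of the monodromy is $\int\langle\alpha,\delta U\rangle\,dx$, with $\alpha$ periodic and $\nabla_x\alpha=0$. The bracket of two traces is therefore $-\int D_x\langle\alpha\otimes\beta,r\rangle\,dx$. This vanishes if the configuration avoids the poles of $r$. These have real codimension two, so the general case follows by continuity.

If $B_j=0$ for $j\geq2$, integration by parts gives \eqref{maillet} with $r'=B_1+r$ in place of $-r_{21}$. Put $c=r_{12}+r'_{21}$. Antisymmetry of the bracket gives
\[
0=\int\big(\langle\nabla_x\alpha\otimes\beta,c_{21}-c\rangle-\langle\alpha\otimes\beta,\nabla_xc\rangle\big)\,dx
\]
for all $\alpha,\beta$. Hence $\nabla_xc=0$, and $c=0$ by Theorem \ref{vanishing}(a).
\end{proof}

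The theorem also extends from one flow to a hierarchy. The condition on the $\omega_j$ below is the on-shell closure of the symplectic multiform of \cite{CS2}.

\begin{corollary}\label{hierarchy}
Under the hypotheses of Theorem \ref{main}, let $D_j$ be further evolutionary flows, with Lax matrices $V^{(j)}$ for the same $U$ and with vertical two-forms $\omega_j$ such that $D_j\omega_x=D_x\omega_j$. Then \eqref{hameq} and \eqref{cov} hold for $W+\sum_jV^{(j)}dt^j$ and $\Omega+\sum_j\omega_j\wedge dt^j$, with the same $X$, $\tau$ and $r$.
\end{corollary}
\begin{proof}
Proposition \ref{ham} applies to each pair $(x,t^j)$, and $X$ and $\tau$ are determined by the $dx$ components alone. It follows that $X_1V^{(j)}_2+\nabla_jr$ is killed by $\nabla_x$, so it is zero.
\end{proof}

Finally, we give two tests for non-degeneracy.

\begin{proposition}\label{tests}
\begin{enumerate}
\item[(a)] Suppose that, for every nonzero $(a,b)\in K^2$, the function $aU+bV$ has a pole on $\Sigma$ whose leading coefficient is not nilpotent. Then $W$ is not chiral and $\lambda$ is not removable.
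\item[(b)] Suppose that $F$ has order $m\ge2$ and $\det(\partial F^a/\partial u^b_m)\neq0$. Then no irreducible Lax form is chiral.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $v=aD_x+bD_t$.

(a) Let $p$ be the order of the pole, and let $e\in\g\otimes K$ be an eigenvector, with nonzero eigenvalue, for the adjoint action of the leading coefficient. Then $\nabla_v^ne$ has a pole of order $np$. These orders would be bounded if $aU+bV$ were independent of $\lambda$ in some gauge.

(b) Suppose that $W$ is irreducible and that $aU+bV=0$, and fix a general value of $\lambda$. Then $[U,V]=0$, so $dW=0$. Let $\theta$ be a nonzero component of $W$. We have $W=A\theta$ with $vA=0$. If $vf=0$, then $df=f'\theta$ for some $f'$, and $vf'=0$ because $\theta$ is closed.

A solution of $vf=0$ has bounded jet order. Indeed, if $f$ has order $n$, then $D_xf$ has order $n+1$ and $D_tf$ has order $n+m$. Let $f_1,\dots,f_l$ be a maximal functionally independent set of solutions. Locally, $A$ and the $f_i'$ are functions of them.

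If $l\ge2$, a local first integral of $\sum_if_i'\,\partial/\partial f_i$ gives a nonconstant function of the jets killed by $D_x$, which is impossible. If $l=1$, then $U=B(f_1)D_xf_1$ for some $B$, so $\delta U=\nabla_x(B\,\delta f_1)$ and $\chi=0$. If $l=0$, then $U$ takes values in a fixed line. The last two cases contradict irreducibility.
\end{proof}

\section{Proof of the vanishing theorem}\label{proof}

Throughout this section $W$ is non-degenerate. We write $E_1=\g\otimes K_\lambda$ and $E_2=\g\otimes K_\mu$, with the connections $W(\lambda)$ and $W(\mu)$, and extend scalars when necessary.

The plan is to let $\mu$ approach a pole. A failure of the theorem then produces a transport equation, that is, an ordinary differential equation in one spacetime direction, with coefficients independent of $\lambda$ and with a nonzero solution in $E_1$. We begin by showing that no such solution exists.

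\subsection{Consequences of non-degeneracy}

Fix an index $a$ such that $\chi_a\neq0$, and from now on write $\chi=\chi_a$.

\begin{lemma}\label{simple}
The spaces $E_1$, $E_{12}$ and $E_{123}$ have no nonzero proper $\nabla_x$-stable subspace. The elements $\nabla_x^k(\chi(\lambda),\chi(\mu))$ span $E_1\oplus E_2$ over $K_{\lambda\mu}$.
\end{lemma}
\begin{proof}
Consider the Lie subalgebra of $(\g\oplus\g)\otimes K_{\lambda\mu}$ generated by all the $\nabla_x^k(\chi_b(\lambda),\chi_b(\mu))$. It is $\nabla_x$-stable and projects onto both summands. By Goursat's lemma it is either everything or the graph of an automorphism. Such an automorphism would intertwine the operators $\nabla_x$ at $\lambda$ and at $\mu$. Evaluating it at a general $\mu$ would remove $\lambda$. So the subalgebra is everything.

The corresponding subalgebra for three parameters projects onto each pair of summands. It is also everything, because $[(y,0,*),(y',*,0)]=([y,y'],0,0)$.

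By Lemma \ref{char}(b), stable subspaces are thus submodules for $\g$, $\g\oplus\g$ or $\g\oplus\g\oplus\g$ respectively. This gives the first claim. The span in the second claim is an ideal with two nonzero projections, so it is everything.
\end{proof}

This proves Theorem \ref{vanishing}(a), since a nonzero element killed by $\nabla_x$ would span a stable line.

Let $\theta_0\ne0$ be a closed horizontal one-form with coefficients in $K$. Choose a basis $v,w$ of $KD_x+KD_t$ with
\begin{equation}\label{vw}
\theta_0(v)=0,\qquad\theta_0(w)=1 .
\end{equation}
Since $\theta_0$ is closed, $[v,w]=cv$ for some $c\in K$.

\begin{lemma}\label{direction}
The space $E_1$ contains no nonzero $\nabla_v$-stable $K$-subspace of finite dimension over $K$.
\end{lemma}
\begin{proof}
\emph{Step 1: $\nabla_v$ is irreducible.} Let $\mathbb K$ be the algebraic closure of $K_\lambda$ and let $E=\g\otimes\mathbb K$. Suppose that a minimal nonzero $\nabla_v$-stable $\mathbb K$-subspace $S$ of $E$ is proper.

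The subspaces $S_k=\sum_{j\le k}\nabla_w^jS$ are $\nabla_v$-stable, since $[\nabla_v,\nabla_w]=c\nabla_v$. Their union is stable under $\nabla_x$, so it equals $E$ by Lemma \ref{char}(b). Let $n\ge1$ be minimal with $S_n=E$. Then $\nabla_w^n$ induces a $\mathbb K$-linear surjection $S\to E/S_{n-1}$ commuting with $\nabla_v$, which is bijective by minimality of $S$. The composite $E\to E/S_{n-1}\cong S\subset E$ is a non-scalar endomorphism commuting with $\nabla_v$.

Let $\cB\subset\End E$ be the $\mathbb K$-span of all endomorphisms commuting with $\nabla_v$. It is a unital subalgebra, stable under $\nabla_v$ and $\nabla_w$. By Lemma \ref{char}(b), $\g$ acts on $\cB$ by derivations. In characteristic zero, derivations preserve the radical and kill central idempotents. Since $\g$ acts irreducibly on $E$, the radical is zero and $\cB$ is a full matrix algebra.

Thus $E=E'\otimes E''$ with $\cB=\End E'$ and $\dim E'>1$. All derivations of $\cB$ are inner, so this is a tensor product of $\g$-modules. A tensor product of two nontrivial modules of a simple Lie algebra is reducible. Hence $\dim E''=1$ and $\cB=\End E$.

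Applying a $\g$-equivariant projection $\End E\to\ad E$, we see that $E$ is spanned by $\ker\nabla_v$. This kernel is therefore a form of the Lie algebra $E$ over the field $\{f\in\mathbb K:vf=0\}$. That field is algebraically closed, so the kernel has a basis with the structure constants of $\g$. This basis defines a gauge in which $W(v)=0$. So $W$ is chiral, a contradiction.

\emph{Step 2.} Suppose that the lemma fails, and let $T$ be a subspace as in the statement, of minimal dimension. The map $T\otimes_KK_\lambda\to E_1$ is surjective by Step 1. Its kernel, evaluated at a general $\lambda$, gives a proper stable subspace of $T$ of the same dimension as the kernel. So the map is bijective.

In a basis of $T$ we now have $\nabla_v=v+A$ and $\nabla_w=w+B(\lambda)$, with $A$ independent of $\lambda$. By flatness, $\Delta=B(\lambda)-B(\mu)$ satisfies $v\Delta+[A,\Delta]=0$. At general values of $\lambda$ and $\mu$, the eigenvalues of $\Delta$ lie in $K$ and are killed by $v$, because $v(\tr\Delta^k)=0$ for all $k$. Its eigenspaces are then stable subspaces of $T$, so $\Delta$ is scalar.

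The identity matrix therefore spans a line in $\Hom(E_2,E_1)\cong E_{12}$ which is stable under $\nabla_v$ and $\nabla_w$. This contradicts Lemma \ref{simple}.
\end{proof}

\subsection{Formal reduction at a pole}

Let $z$ be a formal variable, killed by $D_x$ and $D_t$. A \emph{flat module} over $K((z))$ or $K_\lambda((z))$ is a finite-dimensional vector space with commuting covariant derivatives $\nabla_x,\nabla_t$. Let $\theta$ be a closed horizontal one-form with coefficients in $z^{-1}K[z^{-1}]$. We say that the module has \emph{exponent} $\theta$ if, in some basis,
\[
\nabla=d+\theta+B,\qquad\text{where the matrix $B$ has no pole at $z=0$.}
\]
We call it \emph{regular} if it has exponent $0$. An extension of regular modules is regular, as one sees by rescaling the basis of the submodule by a power of $z$. Part (b) of the next lemma is Turrittin's reduction \cite{Tur,Wasow}, adapted to two derivations.

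\begin{lemma}\label{formal}
\begin{enumerate}
\item[(a)] Let $M'\subset M$ be flat modules with $M/M'$ regular, and let $L$ have a nonzero exponent. Then every morphism $M'\to L$ extends to $M$.
\item[(b)] After replacing $z$ by a root of $z$, every flat module over $K((z))$ has a filtration in which each successive quotient has an exponent.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The module $H=\Hom(M/M',L)$ has the same exponent $\theta$ as $L$. Choose $i\in\{x,t\}$ with $\theta_i\neq0$, and let $j$ be the other index. The operator $\nabla_i=\theta_i\big(1+\theta_i^{-1}(D_i+B_i)\big)$ is bijective on $H$, by the geometric series. If $\pi$ is any linear extension of the morphism, then $\nabla_i\pi$ and $\nabla_j\pi$ lie in $H$. Subtracting an element of $H$ from $\pi$, we arrange that $\nabla_i\pi=0$. Then $\nabla_i\nabla_j\pi=0$, so $\nabla_j\pi=0$.

(b) It is enough to treat a simple flat module over the field of Puiseux series. The trace of the connection matrix is closed. We subtract the corresponding scalar part and show that the resulting module is regular. In every basis the trace is now a logarithmic derivative, so it has no pole.

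Fix $i\in\{x,t\}$. Filter the space by $\nabla_i$-stable subspaces with cyclic quotients. Each quotient has a basis $e,\nabla_ie,\dots,\nabla_i^{m-1}e$ with a relation
\[
\nabla_i^me+c_1\nabla_i^{m-1}e+\dots+c_me=0 .
\]
Let $p\ge0$ be the least rational number such that no $z^{kp}c_k$, in any quotient, has a pole. Use the bases $z^{kp}\nabla_i^ke$, and rescale the quotients relative to each other so that the off-diagonal blocks vanish at $z=0$. The matrix of $\nabla_i$ becomes $z^{-p}(A_0+\cdots)$, where the dots stand for positive powers of $z$. If $p>0$, then $A_0$ is not nilpotent.

Suppose that $p>0$. Then $\tr A_0=0$, so $A_0$ has at least two distinct eigenvalues. Conjugate it over $K$ to $\operatorname{diag}(A',A'')$, where $A'$ and $A''$ have disjoint spectra. The operator $\ad A_0$ is invertible on off-diagonal blocks, and derivative terms are of relative order $z^p$. Hence a change of basis, found order by order, makes $\nabla_i$ block diagonal.

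If the matrix of the other derivative $\nabla_j$ had a nonzero off-diagonal part, then $[\nabla_i,\nabla_j]=0$ would force the leading coefficient of that part to commute with $A_0$. This is impossible. So the module decomposes, contrary to simplicity. Hence $p=0$.

After replacing $z$ by a root, we thus have $K[[z]]$-lattices $\Gamma_x$ and $\Gamma_t$, stable under $\nabla_x$ and $\nabla_t$ respectively. We may assume that $\Gamma_x\subset\Gamma_t$. Then $\sum_k\nabla_t^k\Gamma_x\subset\Gamma_t$ is a lattice stable under both.
\end{proof}

\begin{lemma}\label{pole}
There are a point of $\Sigma$ and a root $z$ of a local coordinate at that point such that $E_2\otimes_{K_\mu}K((z))$ has a nonzero quotient $L$ with a nonzero exponent.
\end{lemma}
\begin{proof}
Suppose that at every point $E_2$ becomes regular after taking a root. The basis exhibiting this can be truncated to Laurent polynomials in $z$ without changing the lattice it spans. It then depends on finitely many jets, and in this basis the matrices $\ad\nabla_x^k\chi$ have no pole.

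By Lemma \ref{char}(a), the functions $\langle\nabla_x^j\chi,\nabla_x^k\chi\rangle\in K\otimes\C(\Sigma)$ have no pole on $\Sigma$. They are therefore independent of the spectral parameter. So the elements $\nabla_x^k(\chi(\lambda),\chi(\mu))$ span an isotropic subspace of $E_1\oplus E_2$ for the difference of the two Killing forms. This contradicts Lemma \ref{simple}.

Hence at some point the filtration of Lemma \ref{formal}(b) has a successive quotient $L$ with nonzero exponent. Take the last such quotient. It is a quotient of a submodule $M'$ with regular cokernel, and Lemma \ref{formal}(a) extends the surjection $M'\to L$ to the whole module.
\end{proof}

\subsection{The transport argument}

Fix $L$ as in Lemma \ref{pole}, with exponent $\theta=z^{-p}\theta_0+\cdots$, where $p\ge1$ and $\theta_0\neq0$. Expansion in $z$ embeds $K_{\lambda\mu}$ in $K_\lambda((z))$. Over the latter field, $E_1\otimes L$ is a flat module with exponent $\theta$. The quotient map induces a map
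\[
\pi:E_{12}\longrightarrow E_1\otimes L
\]
which commutes with $\nabla$. It is nonzero, so it is injective by Lemma \ref{simple}. Let $\cD_z=K((z))[D_x,D_t]$. Note that this ring does not involve $\lambda$.

\begin{proposition}\label{transport}
Let $P\in\cD$ be nonzero, and let $\mathcal I$ be a left ideal of $\cD_z$ containing $P$. Every $\cD_z$-linear map $\varphi:\mathcal I\to E_1\otimes L$ with $\varphi(P)=0$ is zero.
\end{proposition}
\begin{proof}
Let $Q\mapsto Q^\theta$ be the automorphism of $\cD_z$ which fixes $K((z))$ and sends $D_i$ to $D_i+\theta_i$. Write
\[
P^\theta=z^s(P_0+zP_1+\cdots),\qquad P_k\in\cD,\quad P_0\neq0 .
\]

\emph{Step 1: $P_0$ is an ordinary differential operator.} For a closed one-form $\eta$, let $\iota_\eta$ be the derivation of $\cD_z$ which kills $K((z))$ and sends $D_i$ to $\eta_i$. Since $P$ does not depend on $z$, we have
\[
\partial_zP^\theta=\iota_{\partial_z\theta}P^\theta ,
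\]
as one checks on the generators of $\cD$. The coefficient of $z^{s-p-1}$ is zero on the left and $-p\,\iota_{\theta_0}P_0$ on the right. Hence $\iota_{\theta_0}P_0=0$.

Choose $v,w$ as in \eqref{vw}. The monomials $w^kv^j$ form a basis of $\cD$ over $K$, and $\iota_{\theta_0}(w^kv^j)=kw^{k-1}v^j$. Thus $P_0\in K[v]$.

Let $\cD_n=\ker\iota_{\theta_0}^{\,n+1}$, which is the span of the monomials with $k\le n$. It is stable under left and right multiplication by $K[v]$. The quotient $\cD_n/\cD_nP_0$ is spanned by the monomials with $k\le n$ and $j<\deg P_0$, so it has finite dimension over $K$.

\emph{Step 2: reduction modulo $z$.} Suppose that $\varphi\neq0$. Give $E_1\otimes L$ the regular connection $\nabla-\theta$. Then $\psi(Q^\theta)=\varphi(Q)$ defines a $\cD_z$-linear map $\psi$ on $\mathcal I^\theta$ which kills $P^\theta$.

A basis of $\g$ and the distinguished basis of $L$ span a stable $K_\lambda[[z]]$-lattice $\Gamma$ in $E_1\otimes L$. We have $\Gamma/z\Gamma=E_1\otimes_KL_0$, where $L_0$ is a finite-dimensional space over $K$ with connection $d+B|_{z=0}$.

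The ring $\cO=K[[z]][D_x,D_t]$ is left Noetherian, so the left ideal $\mathcal J=\mathcal I^\theta\cap\cO$ is finitely generated. Multiplying $\psi$ by a power of $z$, we may therefore assume that $\psi(\mathcal J)$ lies in $\Gamma$ but not in $z\Gamma$. Since $\mathcal J\cap z\cO=z\mathcal J$, the quotient $\mathcal J_0=\mathcal J/z\mathcal J$ is a left ideal of $\cD=\cO/z\cO$. It contains $P_0$, and we obtain a nonzero $\cD$-linear map
\[
\psi_0:\mathcal J_0\longrightarrow E_1\otimes_KL_0,\qquad\psi_0(P_0)=0 .
\]

For large $n$, the space $\psi_0(\mathcal J_0\cap\cD_n)$ is nonzero. By Step 1 it is stable under $v$ and of finite dimension over $K$. The components of its elements in a basis of $L_0$ span a nonzero $\nabla_v$-stable $K$-subspace of $E_1$ of finite dimension. This contradicts Lemma \ref{direction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}(b) and (c)]
For (b), suppose that $Pe=0$ with $e\in E_{12}$. Apply Proposition \ref{transport} with $\mathcal I=\cD_z$ and $\varphi(Q)=Q\,\pi(e)$. We get $\pi(e)=0$, so $e=0$.

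For (c), form the semidirect product $\hat\g=(\g\oplus\g)\ltimes(\g\otimes\g)$, in which $\g\otimes\g$ is an abelian ideal. The hypothesis on $Y$ says that the $\hat\g$-valued connection $W_1+W_2+Y$ is flat. Let $\hat\chi\in\hat E=\hat\g\otimes K_{\lambda\mu}$ be the component of index $a$ of its characteristic. It projects to $(\chi(\lambda),\chi(\mu))$. By Lemma \ref{char}(c), $P\hat\chi=0$ for some nonzero $P\in\cD$.

Let $G\subset\hat E$ be the $K_{\lambda\mu}$-span of $\cD\hat\chi$. We claim that
\begin{equation}\label{graph}
G\cap E_{12}=0 .
\end{equation}

Let $M$ be the kernel of $\hat E\to E_2$. It contains $E_{12}$, and $M/E_{12}=E_1$ is regular over $K_\lambda((z))$. By Lemma \ref{formal}(a), $\pi$ extends to a morphism $\tilde\pi:M\to E_1\otimes L$.

Let $\mathcal I_\mu$ be the annihilator of $\chi(\mu)$ in $K_\mu[D_x,D_t]$. It contains $P$. Since kernels commute with extension of scalars, $G\cap M$ is spanned over $K_{\lambda\mu}$ by the elements $Q\hat\chi$ with $Q\in\mathcal I_\mu$. The map $Q\mapsto\tilde\pi(Q\hat\chi)$ extends to a $\cD_z$-linear map on the left ideal $K((z))\otimes_{K_\mu}\mathcal I_\mu$, and it kills $P$. By Proposition \ref{transport} it is zero. So $\tilde\pi$ vanishes on $G\cap M$, and \eqref{graph} follows because $\pi$ is injective.

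By Lemma \ref{simple}, $G$ projects onto $E_1\oplus E_2$. It is therefore the graph of a linear map $f:E_1\oplus E_2\to E_{12}$. Stability of $G$ under the connection of $\hat E$ reads
\[
(\nabla f)(y)=-y\cdot Y,\qquad y\in\g\oplus\g,
\]
where the dot is the action on $\g\otimes\g$. Take the dual bases $I_\alpha,I^\alpha$ in the first copy of $\g$, and put $\rho=-I^\alpha\cdot f(I_\alpha)$. This contraction is $(\g\oplus\g)$-equivariant, so it commutes with $\nabla$. The Casimir element of the Killing form acts as the identity on $\g$. Hence
\[
\nabla\rho=I^\alpha\cdot(I_\alpha\cdot Y)=Y. \qedhere
\]
\end{proof}

The proof is constructive. The map $f$, and hence the $r$-matrix, is obtained by linear algebra from finitely many covariant derivatives of $\hat\chi$.

\section{Examples}\label{examples}

\subsection{Ultralocal examples}

We first recover the three models of \cite{CS1}, with the Lax pairs given there. For NLS and mKdV, calling the fields $q$ and $p$, we have
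\begin{equation}\label{akns}
U=-\tfrac{i\lambda}{2}\sigma_3+q\sigma_++p\sigma_- .
\end{equation}
The characteristic is $(\sigma_+,\sigma_-)$, which generates $\mathfrak{sl}_2$. The leading term of $V$ is a multiple of $\lambda^2\sigma_3$ or of $\lambda^3\sigma_3$, so Proposition \ref{tests}(a) applies. Corollary \ref{hierarchy} then covers the other flows of the AKNS hierarchy, which were treated in \cite{CS3}.

For sine-Gordon, the characteristic consists of a multiple of $\sigma_3$ and a non-nilpotent combination of $\sigma_1$ and $\sigma_2$. These generate $\mathfrak{sl}_2$. The leading coefficients of $aU+bV$ at $\lambda=\infty$ and $\lambda=0$ are $a+b$ and $a-b$ times non-nilpotent matrices, so Proposition \ref{tests}(a) applies again. By uniqueness, the $r$-matrices of Theorem \ref{main} are those of \cite{CS1}.

An example of genus one is the anisotropic Landau-Lifshitz model \cite{FT}. The field $S$ takes values in the unit sphere, $\omega_x$ is a multiple of the area form, and
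\[
U=-i\sum_{k=1}^3w_k(\lambda)S_k\sigma_k
\]
with elliptic functions $w_k$. At $\lambda=0$, $U$ has a simple pole and $V$ has a double pole, and both leading coefficients are multiples of $\sum_kS_k\sigma_k$. The characteristic spans the plane orthogonal to $\sum_kw_k^{-1}S_k\sigma_k$. This element is not nilpotent, so the plane is not a subalgebra and it generates $\mathfrak{sl}_2$. Hence the Lax form is Hamiltonian and satisfies \eqref{CS}. Comparing $dx$ components shows that $r$ is the elliptic $r$-matrix of the model.

\subsection{A non-ultralocal example: the principal chiral model}

Let $g$ take values in a group with Lie algebra $\g$. Put $j=g^{-1}dg$ and $\eta=g^{-1}\delta g$. The Lagrangian $\cL=\frac12\langle j_t,j_t\rangle-\frac12\langle j_x,j_x\rangle$ is canonical, with Cauchy data $(g,j_t)$ and
\[
\Omega=-\delta\langle j_t,\eta\rangle\wedge dx-\delta\langle j_x,\eta\rangle\wedge dt .
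\]
The usual Lax pair is
\[
U=\frac{j_x+\lambda j_t}{\lambda^2-1},\qquad V=\frac{j_t+\lambda j_x}{\lambda^2-1}.
\]
The components of the characteristic along $j_t$ span $\g$. The residues of $aU+bV$ at $\lambda=\pm1$ are nonzero multiples of $(a\pm b)(j_t\pm j_x)$. So $W$ is non-degenerate. It is not Hamiltonian in the sense of \cite{CS1}, since $\delta U$ contains $D_x\eta$.

\begin{proposition}
For the principal chiral model, $\tau=\eta/(\lambda^2-1)$, and the bracket of Definition \ref{bracket} satisfies \eqref{CS} with
\[
r_{12}(\lambda,\mu)=\frac{\lambda^2}{\lambda^2-1}\,\frac{I_\alpha\otimes I^\alpha}{\lambda-\mu}.
\]
\end{proposition}
\begin{proof}
Let $c=\lambda/(\lambda^2-1)$, and note that $U+j_x=\lambda V$ and $V+j_t=\lambda U$. Write $X_y=\langle y,X\rangle$ for $y\in\g$. Define $X$ by $\nabla_xX=0$ and
\[
X_y\ip\eta=cy,\qquad X_yj_t=c\lambda[U,y] .
\]
From $\delta j_x=D_x\eta+[j_x,\eta]=\nabla_x\eta+\lambda[V,\eta]$ we get $X_yj_x=c\lambda[V,y]$. Using $\delta\eta=-\eta\wedge\eta$, we also find
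\[
X\ip\omega_x=c\big(\delta j_t+[V,\eta]\big)=\delta U-\frac{\nabla_x\eta}{\lambda^2-1}.
\]
So $X$ and the stated $\tau$ are those of Proposition \ref{ham}. Finally,
\[
-X_yU(\mu)=-\frac{c\lambda}{\mu^2-1}\,[V(\lambda)+\mu U(\lambda),y]=\frac{c\lambda}{\lambda-\mu}\,[U(\lambda)-U(\mu),y] .
\]
This is the $dx$ component of \eqref{CS}. It determines $r$ by Theorem \ref{vanishing}(a), and Theorem \ref{main} gives the $dt$ component.
\end{proof}

Up to conventions, this is the non-skew-symmetric $r$-matrix found by Maillet for the equal-time bracket \cite{Maillet2}. Both sides of \eqref{sym} equal $-(\lambda+\mu)\,I_\alpha\otimes I^\alpha/\big((\lambda^2-1)(\mu^2-1)\big)$.

\subsection{Degenerate examples: none of the three conditions can be dropped}

Each example below is ultralocal and violates exactly one of the three conditions. In each, \eqref{cov} has no solution. Note that any solution would be field independent, by the argument used for Theorem \ref{main}(c).

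\emph{A chiral Lax form.} Take $\cL=p(q_t-q_x)$ and
\[
U=V=\lambda\sigma_3+q\sigma_++(p+p^3)\sigma_- .
\]
This Lax form is irreducible. Its parameter is not removable, by the proof of Proposition \ref{tests}(a). We have
\[
X_1U_2=(1+3p^2)(\sigma_-\otimes\sigma_+-\sigma_+\otimes\sigma_-),
\]
whereas the entries of $[r_{12},U_1+U_2]$ are linear combinations of $1$, $q$ and $p+p^3$.

\emph{A removable parameter.} Take the NLS Lax form and freeze its parameter at a value $\lambda_0$. It is irreducible, and it is not chiral by Proposition \ref{tests}(b). Here $X_1U_2$ is a nonzero constant. By \eqref{akns}, the coefficients of $q$ and $p$ in \eqref{cov} force $r$ to be $\mathfrak{sl}_2$-invariant. But then $[r_{12},U_1+U_2]=0$.

\emph{A reducible Lax form.} With $W$ the NLS Lax form, take $\operatorname{diag}(W(\lambda),W(\lambda_0))$, with values in $\mathfrak{sl}_4$. Proposition \ref{tests}(a) applies to it. Projecting a solution of \eqref{cov} onto the second $\mathfrak{sl}_2$ block in both spaces would give a solution for the previous example.

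\section*{Conclusions}

For a non-degenerate Lax form with values in a simple Lie algebra, the covariant $r$-matrix structure follows from the zero curvature equation and the Lagrangian alone. So do the Yang-Baxter equation and the involution of the traces of the monodromy. Ultralocal and non-ultralocal theories obey the same formula \eqref{cov}, and the symmetric part of $r$ is determined by the term $\tau$ in \eqref{hameq}.

We have not treated Lagrangians with gauge symmetries, for which (A1) fails, or Lax forms that depend explicitly on $x$ and $t$. For Lie algebras that are not simple, the proof of Proposition \ref{ham} still applies and the covariant bracket is still $\nabla$-closed. Its cohomology class is then the obstruction to an $r$-matrix, and it would be interesting to know when this class vanishes.

\end{document}
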